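\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\TF}{T^{\mathcal F}}
\newcommand{\av}[1]{\langle #1\rangle}
\let \e=\varepsilon
\let \a=\alpha
\let \si=\sigma

\begin{document}

\title[Weighted bounds for the Carleson operator]
{On a direct proof of weighted bounds for the Carleson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Lerner's $L^p(w)$ bounds for maximally modulated Calder\'on-Zygmund operators in terms of $[w]_{A_q}$, $1\le q\le p$, with the same dependence on the weight and on $p$. An iterated Calder\'on-Zygmund decomposition and a telescoping sum reduce both bounds to H\"older's inequality on a single cube. The proof uses no duality, no extrapolation and no Orlicz maximal functions.
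\end{abstract}

\maketitle

\section{Introduction}
Let $H$ be the Hilbert transform. The Carleson operator is
$${\mathcal C}f(x)=\sup_{\xi\in{\mathbb R}}|H({\rm e}^{2\pi i\xi\cdot}f)(x)|.$$
Its boundedness on $L^p$, $1<p<\infty$, is the theorem of Carleson \cite{C} and Hunt \cite{H}. Hunt-Young \cite{HY} extended it to $L^p(w)$ with $w\in A_p$, and Grafakos-Martell-Soria \cite{GMS} treated general maximally modulated singular integrals. In the latter setting Lerner \cite{L1} estimated the operator norm in terms of the $A_q$ constants of $w$. The purpose of this note is to give a simpler proof of his theorem.

We first fix the definitions. For a cube $Q\subset{\mathbb R}^n$ and $r>0$ set
$$\av{f}_{r,Q}=\Big(\frac1{|Q|}\int_Q|f|^r\Big)^{1/r},$$
and let $\av{f}_{\infty,Q}=\|f\|_{L^\infty(Q)}$. Weights are locally integrable and positive a.e., and
$$[w]_{A_q}=\sup_Q\,\av{w}_{1,Q}\av{w^{-1}}_{\frac1{q-1},Q}\quad(1\le q<\infty).$$

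Throughout, $T$ is a Calder\'on-Zygmund operator. This means that $T$ is linear, bounded on $L^2({\mathbb R}^n)$, and given off the support of $f$ by $Tf(x)=\int K(x,y)f(y)dy$, where $|K(x,y)|\le c|x-y|^{-n}$ and, for some $0<\delta\le1$, both $K$ and its transpose satisfy
\begin{equation}\label{ker}
|K(x,y)-K(x',y)|\le c\frac{|x-x'|^\delta}{|x-y|^{n+\delta}}\quad(|x-x'|<|x-y|/2).
\end{equation}
A family ${\mathcal F}=\{\phi_\a\}_{\a\in A}$ of real measurable functions gives rise to the maximally modulated operator
$$\TF f=\sup_{\a\in A}|T({\rm e}^{2\pi i\phi_\a}f)|.$$
Since each term is defined only a.e., the supremum means the least a.e. majorant. For each $f$ it is attained along a countable subfamily.

Let $\Phi$ be a Young function (continuous, convex, increasing and unbounded on $[0,\infty)$, with $\Phi(0)=0$) such that $t\le\Phi(t)\le c_rt^r$ for all $t\ge1$ and $r>1$. Write
$$\|f\|_{\Phi,Q}=\inf\Big\{\lambda>0:\int_Q\Phi(|f|/\lambda)\le|Q|\Big\},\quad
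C_\Phi(p)=\Big(\int_1^\infty\frac{\Phi(t)}{t^p}\frac{dt}t\Big)^{1/p}.$$
The hypothesis on $\TF$ is that, uniformly over all cubes,
\begin{equation}\label{cond}
\|\TF(f\chi_Q)\|_{L^{1,\infty}(Q)}\lesssim|Q|\,\|f\|_{\Phi,Q}.
\end{equation}
The operator $T$ itself satisfies it with $\Phi(t)=t$. By \cite[Th. 5.1]{GMS}, ${\mathcal C}$ satisfies it with $\Phi(t)=t\log({\rm e}+t)\log\log\log({\rm e}^{{\rm e}^{\rm e}}+t)$.

Finally, we recall the open property of $A_p$ weights \cite{B,HPR}: for $1<p<\infty$ there is $\gamma=\gamma(n,p)\in(0,p-1)$ such that
\begin{equation}\label{open}
[w]_{A_{p-\e}}\le c(n,p)[w]_{A_p},\quad\text{where }\ \e=\gamma[w]_{A_p}^{1-p'}.
\end{equation}
We fix any such $\gamma$. The resulting $\e$ is the one used in \cite{L1}.

\begin{theorem}[{\cite[Th. 1.1]{L1}}]\label{main}
Suppose that $\TF$ satisfies \eqref{cond}.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
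\item If $1\le q<p<\infty$ and $w\in A_q$, then
$$\|\TF\|_{L^p(w)}\le c(n,T,q,p)[w]_{A_q}.$$
For $q=1$ one can take $c(n,T,1,p)=c(n,T)\,p\,C_\Phi\big(\frac{p+1}2\big)$.
\item Suppose also that $\Phi(t)\simeq t\int_1^t\Psi(u)u^{-2}du$ for $t\ge c_0$, with a Young function $\Psi$. If $1<p<\infty$, $w\in A_p$, and $\e$ is as in \eqref{open}, then
$$\|\TF\|_{L^p(w)}\le c(n,T,p)[w]_{A_p}^{\max(1,\frac1{p-1})+\frac1p}C_{\Psi^{p-\e}}(p).$$
\end{enumerate}
\end{theorem}

In \cite{L1} these bounds are stated for those $f$ for which the sets $\{\TF f>\lambda\}$, $\lambda>0$, have finite measure. We do not need this restriction. The following remarks compare our proof with earlier ones.

\begin{remark}
The original proof starts from the local mean oscillation formula. This step can now be replaced by the sparse domination theorem of Lerner-Ombrosi \cite[Section 3]{LO}, which refines \cite{La,L2} and is the shortest substitute known to us. The weighted estimates for the sparse operator then remain to be proved.

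For (i), the arguments in \cite{L1,DL} combine duality, the Fefferman-Stein and Coifman-Rochberg inequalities and the sharp reverse H\"older inequality; see also \cite{FN}. This settles $q=1$, and $q>1$ is reached by the extrapolation theorem of \cite{D}. For (ii), \cite{L1} uses the $A_p$ bound for sparse operators, a Buckley type theorem for Orlicz maximal functions, and Wilson's description of their averages. In \cite{DL} the last two are replaced by Buckley's theorem and a reverse weak type inequality.
\end{remark}

\begin{remark}
Here both parts follow from one estimate, \eqref{key} below, which bounds $\int(\TF f)^pw$ by a sum of explicit terms, one for each cube. Each term is handled by H\"older's inequality, and the terms are summed by one application of the maximal theorem. The main saving is in (i), where all $q\ge1$ are treated at once and none of the tools listed for (i) above is needed. In (ii) the only additional fact is \eqref{open}, whose short proof we include.
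\end{remark}

\begin{remark}
Several ideas are borrowed. Lemma \ref{dom} is a variant of the argument of \cite{LO}. We decompose a single function at twice its mean, instead of constructing an exceptional set and comparing densities, and one error term is passed to the next cube, much as in \cite{LLO}. Lemma \ref{cop} is a tree version of Copson's inequality \cite{Co} with the classical telescoping proof; compare \cite{COV}. Passing from Orlicz averages to $L^r$ averages is an idea of Di Plinio-Lerner \cite{DL}. The use of \eqref{two} to produce the exponent $\max(1,\frac1{p-1})$ is due to Moen \cite{M}, following \cite{CMP}; for $L^r$ averages see \cite{BFP} and the appendix of \cite{L2}.
\end{remark}

Section 2 contains the proof of \eqref{key}, and Section 3 deduces Theorem \ref{main} from it. In Section 4 we prove \eqref{open} and record two further consequences of the argument.

We write $A\lesssim B$ for $A\le cB$, and $A\simeq B$ for a two-sided bound. Dependence of a constant on $T$ includes dependence on $\Phi$ and on the constants in the hypotheses. Constants never depend on $f$, $w$ or the cubes.

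\section{An estimate of $\TF$ by a sum over sparse cubes}
\subsection{An iterated Calder\'on-Zygmund decomposition}
Let ${\mathcal D}(Q)$ be the family of dyadic subcubes of $Q$, and let $Q^*=6\sqrt n\,Q$. A family ${\mathcal S}\subset{\mathcal D}(Q_0)$ is called sparse if there are pairwise disjoint sets $E(Q)\subset Q$, $Q\in{\mathcal S}$, with $|Q|\le2|E(Q)|$. We denote by $M$ the Hardy-Littlewood maximal operator.

The function $\Phi$ will enter through the numbers
$$\kappa(r)=\sup_{t\ge1}\frac{\Phi(t)^{1/r}}t\in[1,\infty)\quad(r>1).$$
Since $\Phi(t)\le\Phi(1)+(\kappa(r)t)^r$ for all $t\ge0$, the mean of $\Phi(|f|/\lambda)$ over $Q$ is at most $\Phi(1)+1$ when $\lambda=\kappa(r)\av{f}_{r,Q}$. Hence, by convexity,
\begin{equation}\label{orl}
\|f\|_{\Phi,Q}\le(\Phi(1)+1)\kappa(r)\av{f}_{r,Q}.
\end{equation}

\begin{lemma}\label{dom}
Assume \eqref{cond}, and let $f$ be bounded and supported in a cube $Q_0$. There is a sparse family ${\mathcal S}\subset{\mathcal D}(Q_0)$ such that for every $r>1$,
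$$\TF f\le c(n,T)\kappa(r)\sum_{Q\in{\mathcal S}}\av{f}_{r,Q^*}\chi_Q\quad\text{a.e. on }Q_0.$$
\end{lemma}

\begin{proof}
Let $P\subset Q$ be cubes, so that $P^*\subset Q^*$. Fix $\a\in A$ and put $u_Q=T({\rm e}^{2\pi i\phi_\a}f\chi_{Q^*})$. Then $u_Q-u_P$ is given on $P$ by an integral over $Q^*\setminus P^*$. Using \eqref{ker} and summing over dyadic annuli around $x'$, we get, for a.e. $x,x'\in P$,
$$|(u_Q-u_P)(x)-(u_Q-u_P)(x')|\le c_1M(f\chi_{Q^*})(x'),$$
where $c_1=c_1(n,T)$. Define
$$F_Q=\TF(f\chi_{Q^*}),\quad H_Q=F_Q+c_1M(f\chi_{Q^*}),\quad a_Q=\av{H_Q}_{1/2,Q}.$$
The last inequality gives $|u_Q(x)|\le F_P(x)+H_Q(x')+H_P(x')$. Therefore
\begin{equation}\label{step}
F_Q\le F_P+\essinf_P\,(H_Q+H_P)\quad\text{a.e. on }P.
\end{equation}
Also, by Kolmogorov's inequality, \eqref{cond}, \eqref{orl} and the weak type $(1,1)$ of $M$,
\begin{equation}\label{aq}
a_Q\le\frac4{|Q|}\|H_Q\|_{L^{1,\infty}(Q)}\le c(n,T)\kappa(r)\av{f}_{r,Q^*}.
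\end{equation}

The mean of $H_Q^{1/2}$ over $Q$ is $a_Q^{1/2}$. Call children of $Q$ the maximal cubes $P\in{\mathcal D}(Q)$ over which the mean of $H_Q^{1/2}$ exceeds $2a_Q^{1/2}$, and let $E(Q)$ be the part of $Q$ that they do not cover. The usual properties of the Calder\'on-Zygmund decomposition give
$$|Q|\le2|E(Q)|,\qquad F_Q\le H_Q\le4a_Q\ \text{ a.e. on }E(Q),$$
and, for every child $P$,
$$\essinf_P\,(H_Q+H_P)^{1/2}\le\frac1{|P|}\int_P\big(H_Q^{1/2}+H_P^{1/2}\big)\le2^{n+1}a_Q^{1/2}+a_P^{1/2}.$$
Thus, by \eqref{step}, $F_Q\le F_P+2^{2n+3}(a_Q+a_P)$ a.e. on $P$.

Let ${\mathcal S}$ consist of $Q_0$, its children, their children, and so on. This family is sparse, and its $k$-th generation has total measure at most $2^{-k}|Q_0|$. So for a.e. $x\in Q_0$ the cubes of ${\mathcal S}$ containing $x$ form a finite chain $Q_0\supset\dots\supset Q_m$, and $x\in E(Q_m)$. Following this chain we obtain
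$$\TF f(x)=F_{Q_0}(x)\le2^{2n+4}\sum_{j=0}^ma_{Q_j},$$
and \eqref{aq} finishes the proof.
\end{proof}

\subsection{A Copson type inequality}
The next lemma takes the place of duality. It holds for every weight.

\begin{lemma}\label{cop}
If ${\mathcal S}\subset{\mathcal D}(Q_0)$ is sparse, $b_Q\ge0$ and $1<p<\infty$, then
$$\int\Big(\sum_{Q\in{\mathcal S}}b_Q\chi_Q\Big)^pw\le p^p\sum_{Q\in{\mathcal S}}\frac{b_Q^p\,w(Q)^p}{w(E(Q))^{p-1}}.$$
\end{lemma}

\begin{proof}
By monotone convergence we may take ${\mathcal S}$ finite. Set $G=\sum_Qb_Q\chi_Q$ and $G_Q=\sum_{R\in{\mathcal S},\,R\supseteq Q}b_R$. The cubes containing a given point form a chain, so
$$G^p=\sum_Q\big(G_Q^p-(G_Q-b_Q)^p\big)\chi_Q\le p\sum_Qb_QG_Q^{p-1}\chi_Q.$$
Integration and H\"older's inequality give
$$\int G^pw\le p\Big(\sum_Q\frac{b_Q^p\,w(Q)^p}{w(E(Q))^{p-1}}\Big)^{1/p}\Big(\sum_QG_Q^p\,w(E(Q))\Big)^{1/p'}.$$
Since $G_Q\le G$ on the disjoint sets $E(Q)$, the last sum is at most $\int G^pw<\infty$, and the lemma follows.
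\end{proof}

Together, the two lemmas show that for bounded $f$ supported in $Q_0$ and all $p,r>1$,
\begin{equation}\label{key}
\int_{Q_0}(\TF f)^pw\le\big(c(n,T)\,p\,\kappa(r)\big)^p\sum_{Q\in{\mathcal S}}I_Q,
\end{equation}
where
$$I_Q=\av{f}_{r,Q^*}^p\,w(Q)\Big(\frac{w(Q)}{w(E(Q))}\Big)^{p-1}.$$

\section{Proof of Theorem \ref{main}}
It suffices to bound the right-hand side of \eqref{key} uniformly in $Q_0$. Indeed, letting $Q_0$ increase to ${\mathbb R}^n$ then proves the theorem for bounded $f$ with compact support. In particular, $T$ extends continuously to $L^p(w)$. The bound passes to all $f\in L^p(w)$, by density for finite subfamilies of ${\mathcal F}$ and then by monotone convergence for ${\mathcal F}$ itself.

We will use two standard facts. First, let $1<q<\infty$, $\si=w^{1-q'}$, and let $E$ be a subset of positive measure of a cube $R$. H\"older's inequality gives $|E|^q\le w(E)\si(E)^{q-1}$, and hence
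\begin{equation}\label{two}
\frac{w(R)}{w(E)}\Big(\frac{\si(R)}{\si(E)}\Big)^{q-1}\le[w]_{A_q}\Big(\frac{|R|}{|E|}\Big)^q.
\end{equation}
In particular, $w(Q)\le2^q[w]_{A_q}w(E(Q))$. This last inequality also holds for $q=1$, directly from the definition.

Second, for a weight $\nu$ let
$$M_\nu h(x)=\sup_{R\ni x}\frac1{\nu(3R)}\int_R|h|\nu.$$
Any finite family of cubes has a disjoint subfamily whose triples cover it. So $M_\nu$ is of weak type $(1,1)$ with respect to $\nu$ with constant $1$, and Marcinkiewicz interpolation gives
\begin{equation}\label{max}
\int(M_\nu h)^t\nu\le2^tt'\int|h|^t\nu\quad(1<t<\infty).
\end{equation}
For $\nu\equiv1$ we have $M=3^nM_\nu$.

\subsection{Proof of Theorem \ref{main}, part (i)}
Define $r$ and $s$ by
$$r=\frac{p+q}{2q},\qquad\frac1r=\frac1s+\frac{q-1}p.$$
Since $1<r<p/q$, we have $r\le s<p$. Put $h=(|f|w^{1/p})^s$. H\"older's inequality, applied to $f=(fw^{1/p})w^{-1/p}$, gives
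$$\av{f}_{r,Q^*}^p\,w(Q)\le\av{h}_{1,Q^*}^{p/s}\av{w^{-1}}_{\frac1{q-1},Q^*}w(Q^*)\le[w]_{A_q}\av{h}_{1,Q^*}^{p/s}|Q^*|.$$
As $|Q^*|\le c(n)|E(Q)|$ and $w(Q)\le2^q[w]_{A_q}w(E(Q))$, it follows that
$$I_Q\le c(n)\big(2^q[w]_{A_q}\big)^p\int_{E(Q)}(Mh)^{p/s}.$$
Sum over $Q$ and apply \eqref{max} with $t=p/s$, noting that $h^{p/s}=|f|^pw$. By \eqref{key},
\begin{equation}\label{one}
\|\TF\|_{L^p(w)}\le c(n,T)\,2^qp\,\Big(\frac p{p-s}\Big)^{1/p}\kappa(r)\,[w]_{A_q}.
\end{equation}
This is the required linear bound.

It remains to identify the constant for $q=1$. In this case $s=r=\frac{p+1}2$ and $p-s=r-1$. Since $\Phi(u)/u$ is non-decreasing,
$$C_\Phi(r)^r\ge\frac{\Phi(t)}t\int_t^\infty\frac{du}{u^r}=\frac{\Phi(t)}{(r-1)t^r}\quad(t\ge1),$$
that is, $\kappa(r)\le(r-1)^{1/r}C_\Phi(r)$. Therefore
$$\Big(\frac p{p-s}\Big)^{1/p}\kappa(r)\le p^{1/p}(r-1)^{\frac1r-\frac1p}C_\Phi(r)\le p^{1/p}r^{1/r}C_\Phi(r)\le3C_\Phi(r).\qed$$

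\subsection{Proof of Theorem \ref{main}, part (ii)}
Set
$$q=p-\e,\quad r=p/q,\quad\si=w^{1-q'},\quad h=|f|^r/\si,$$
so that $h^q\si=|f|^pw$. Since $1<p-\gamma\le q<p$, the implicit constants below depend only on $n$, $T$ and $p$.

Fix $Q\in{\mathcal S}$, and write $R=3Q^*$ and $E=E(Q)$. For every $x\in Q$,
$$\av{f}_{r,Q^*}^p\,w(Q)\lesssim M_\si h(x)^q\Big(\frac{\si(R)}{|R|}\Big)^qw(R)\le[w]_{A_q}M_\si h(x)^q\,\si(R).$$
Averaging over $x\in E$ with respect to $\si$, we get
$$I_Q\lesssim[w]_{A_q}\Big(\frac{w(R)}{w(E)}\Big)^{p-1}\frac{\si(R)}{\si(E)}\int_E(M_\si h)^q\si.$$
Both quotients are at least $1$. So their contribution is at most the left-hand side of \eqref{two} raised to the power $\max(p-1,q'-1)$. Since $|R|\lesssim|E|$, this gives
$$I_Q\lesssim[w]_{A_q}^{\max(p,q')}\int_E(M_\si h)^q\si.$$
Here $[w]_{A_q}\lesssim[w]_{A_p}$ by \eqref{open}. Moreover, $q'$ may then be replaced by $p'$, because $q'-p'\lesssim\e$ and $\e\log[w]_{A_p}\lesssim1$. Summing over $Q$ and using \eqref{max} and \eqref{key}, we obtain
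\begin{equation}\label{ap}
\|\TF\|_{L^p(w)}\lesssim\kappa\Big(\frac p{p-\e}\Big)[w]_{A_p}^{\max(1,\frac1{p-1})}.
\end{equation}

We now bring in $\Psi$. We may assume that $c_0\ge1$. For $t\ge c_0$, apply H\"older's inequality with exponent $q$ and measure $du/u$. Since $rq=p$ and $(r-1)q'=\frac\e{q-1}\ge\frac\e p$,
$$\frac{\Phi(t)}t\lesssim\int_1^t\frac{\Psi(u)}{u^r}\,u^{r-1}\frac{du}u\le C_{\Psi^q}(p)^r\Big(\frac p\e\Big)^{1/q'}t^{r-1}.$$
For $1\le t\le c_0$ we simply use $\Phi(t)\le\Phi(c_0)$, so that
$$\kappa(r)\le c_0\sup_{t\ge c_0}\frac{\Phi(t)^{1/r}}t\lesssim\Big(\frac p\e\Big)^{\frac1{rq'}}C_{\Psi^q}(p).$$
Finally, $\frac1{rq'}=\frac{q-1}p\le\frac1{p'}$ and $\e^{-1/p'}\simeq[w]_{A_p}^{1/p}$. Thus
$$\kappa(r)\lesssim[w]_{A_p}^{1/p}C_{\Psi^{p-\e}}(p),$$
and inserting this in \eqref{ap} proves (ii).\qed

\section{Remarks and complements}
\subsection{On the open property}
For completeness we prove the known estimate \eqref{open}, by the same kind of telescoping as in Lemma \ref{cop}. Let $w\in A_p$, and set
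$$\si=w^{1-p'},\qquad\theta=\frac{[w]_{A_p}^{1-p'}}{(n+1)2^{p'+1}}.$$
Starting from any cube $Q_0$, construct ${\mathcal S}$ as in Lemma \ref{dom} with $\si$ in place of $H_Q^{1/2}$, and put $b_Q=\av{\si}_{1,Q}^\theta$. A child $P$ of $Q$ satisfies $b_Q\le b_P\le2^{(n+1)\theta}b_Q$, so $b_P-b_Q\le(n+1)\theta b_P$. By \eqref{two}, $\si(P)\le2^{p'}[w]_{A_p}^{p'-1}\si(E(P))$.

Let $v_N$ be the maximum of $b_Q\chi_Q$ over the generations $0,\dots,N$. This is a bounded function. Telescoping over the cubes $P$ of generations $1,\dots,N$, we get
$$\int v_N\si\le b_{Q_0}\si(Q_0)+(n+1)\theta\sum_Pb_P\si(P)\le b_{Q_0}\si(Q_0)+\frac12\int v_N\si.$$
Since $\si^\theta\le2b_Q$ a.e. on $E(Q)$, we have $\si^\theta\le2\lim_Nv_N$ a.e. on $Q_0$. Hence $\av{\si}_{1+\theta,Q_0}\le4\av{\si}_{1,Q_0}$. This yields $[w]_{A_q}\le4^{p-1}[w]_{A_p}$ for $q=1+\frac{p-1}{1+\theta}$, and so for all larger $q$. As $p-q\ge(p-1)\theta/2$, we obtain \eqref{open} with $\gamma=(p-1)/((n+1)2^{p'+2})$.

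\subsection{Two further consequences}
Estimate \eqref{ap}, which is of the type obtained in \cite{DL}, does not involve $\Psi$. For $\Phi(t)=t$ we have $\kappa\equiv1$. Then \eqref{ap} is the $A_2$ theorem of Hyt\"onen \cite{Hy}, and \eqref{one} with $q=1$ is the bound $\|T\|_{L^p(w)}\lesssim pp'[w]_{A_1}$ of Lerner-Ombrosi-P\'erez \cite{LOP}.

Next, condition \eqref{cond} was used only to obtain \eqref{aq}. Di Plinio-Fragkos \cite{DF} proved that $\|{\mathcal C}\|_{L^r\to L^{r,\infty}}\lesssim r'$ for $1<r\le2$. So for ${\mathcal C}$ and these $r$, estimate \eqref{aq} holds with $r'$ in place of $\kappa(r)$. With $\gamma$ as in Section 4.1, $r=p/(p-\e)$ lies in this range and $r'=p/\e$. Hence \eqref{ap} recovers their bound
$$\|{\mathcal C}\|_{L^p(w)}\le c(p)[w]_{A_p}^{\max(p',\frac2{p-1})}.$$

\end{document}
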